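# Pebbles, Forests, and Entropy: Tight I/O Bounds for All Feed-Forward Affine Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

The I/O cost of a multi-statement program depends on which intermediate values are stored, which are recomputed, and how the resulting loops are tiled. Matching bounds have been known for restricted single loop nests and for a few composite kernels, such as attention. We determine the I/O complexity of every affine program whose only recurrences are reductions, for all array and memory sizes, with unrestricted recomputation. Up to constant factors in cost and memory, it is a computable min–max of linear programs, and a fused, tiled schedule attains it. The class includes tensor contractions, convolutions, fixed stencil pipelines, and the forward and backward passes of dense neural networks. For einsum programs of bounded loop depth, we give a polynomial-time algorithm whose gap is polynomial in the program length. The formula also determines the optimal communication on any number of processors.

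## 1 Introduction

An I/O lower bound is most useful when a schedule attains it. Since Hong and Kung [1], such pairs have been found for many individual kernels. For one loop nest with independent iterations, there is a general theory when all loops are long [2, 3], or when all subscripts are plain loop variables [4].

Programs with several statements are harder, because lower bounds do not add. A consumer may recompute an intermediate array instead of reading it. FlashAttention [5] saves a polynomial factor by never storing its largest intermediate, and its optimality required a dedicated proof [6]. Kwasniewski et al. [7] set the goal of deriving tight bounds automatically for whole programs, including fusion and recomputation. Their analysis proves no matching upper bound in general, and it enumerates exponentially many groups of statements.

We reach this goal, up to constant factors, for all *feed-forward affine programs*. Let $Q(S)$ be the optimal I/O cost with fast memory of size $S$. We construct an explicit function $\tau$ of the array sizes and the memory size such that

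$$S\left(\frac{\tau(CS)}{C}-1\right)\le Q(S),\qquad Q(CS)\le C\,S\,\tau(S), \tag{1}$$

where $C$ depends only on the program text. The lower bound holds for all schedules, including those that store an irregular part of an array and recompute the rest.

Our contributions are:

- Matching bounds for a loop nest with arbitrary affine subscripts and arbitrary loop lengths (§4).
- A proof that one store-or-recompute decision per node of a fixed forest is always optimal up to constants. This yields (1) and its parallel counterpart (Theorem 1, §5).
- A polynomial-time analysis of einsum programs, tight up to factors polynomial in their length (Theorem 2, §6).
- Closed-form bounds for fused convolutions and higher-order attention (§7).

We do not determine leading constants, and we do not treat time loops or factorizations such as LU. As usual in the pebble game, arithmetic is free.

## 2 Background

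### 2.1 Modeling I/O Costs

**Program model.** A computation is an acyclic collection of *elements*. Each element is an input or the $\oplus$-sum of a nonempty finite set of *terms*. Each term is a function of a few other elements, its *operands*. The operation $\oplus$ is associative and commutative, and all operations are otherwise uninterpreted. A *value* of a computed element is the partial sum of a nonempty subset of its terms. An input is its own only value.

**Memory model.** We use the red-blue pebble game [1] on values. There are $S$ red pebbles (fast memory) and unlimited blue pebbles (slow memory). Inputs start blue, and outputs must end blue.

**Execution model.** A *run* may load a blue value, store a red value, or discard a pebble. It also has two compute moves, each of which places a red pebble:

1. *Evaluate* a term whose operands are red.
2. *Merge* two red partial sums of the same element over disjoint sets of terms.

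Any value may be computed repeatedly. $Q(S)$ is the minimum number of loads and stores. Fixing the order of summation only removes moves, so our lower bounds apply to every fixed order too.

### 2.2 I/O Lower Bounds

Each compute move creates a new *result*, and loads and stores copy results and inputs. Thus every argument of a move, and every final output, has a definite origin.

**Definition 1.** Color the compute moves of a run. A color *imports* the inputs and the results of other colors that its moves use. It *exports* those of its results that are used by another color or are final outputs. An *$(h,X)$-partition* uses $h$ colors, each with at most $X$ imports and at most $X$ exports.

The following is the Hong–Kung argument, applied to moves instead of vertices.

**Lemma 1.** *A run with $S$ red pebbles and cost $Q$ has a $(\lfloor Q/S\rfloor+1,\,2S)$-partition.*

*Proof.* Start a new color after every $S$-th I/O. An import is red at the start of its phase or is loaded during it. An export is red at the end of its phase or is stored during it. ∎

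## 3 Feed-Forward Affine Programs

**Example 1.** Two convolution layers map $d$ channels to $m$ and back to $d$, with filter width $\rho$:

```
T[a,x]   = sum(f(In[c,x+s], F[a,c,s]) for c in range(d) for s in range(rho))
Out[o,x] = sum(g(T[a,x+r],  G[o,a,r]) for a in range(m) for r in range(rho))
```

The outputs are `Out[o,x]` with $0\le o<d$ and $0\le x<n$. For $\rho=1$, this is the structure of an MLP block and of attention.

**Program definition.** *Definable* means definable in Presburger arithmetic, that is, from integer affine inequalities by Boolean operations and quantifiers. A *feed-forward affine program* has an integer parameter vector $\mathbf n$ and a finite list of arrays. Each array is an input or is computed by one statement

$$A[y]=\bigoplus_{r:\ (\mathbf n,y,r)\in\mathcal D_A} f_A\big(B_1[\phi_1(\mathbf n,y,r)],\dots,B_m[\phi_m(\mathbf n,y,r)]\big),$$

where:

1. $\mathcal D_A$ is definable and is finite for each $\mathbf n$. The elements of $A$ are the $y$ with at least one term.
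2. The $B_j$ are earlier arrays, not necessarily distinct.
3. Each $\phi_j$ is a definable partial function into the elements of $B_j$. Where it is undefined, the operand is absent.
4. The function $f_A$ may also depend on $\mathbf n,y,r$, and $\oplus$ may depend on $A$.
5. The outputs are a nonempty definable set of computed elements.

This permits triangular loops, guards, padding, constant strides, and non-injective subscripts. Until §6, hidden constants depend only on the program. Logarithms are binary.

### 3.1 The Loop Forest

We use Presburger cell decomposition [8, Theorem 1], an effective consequence of quantifier elimination, in the following form.

*Let $E\subseteq\mathbb Z^a\times\mathbb Z$ be definable with finite fibers $E_x$. Let finitely many definable subsets of $E$ and partial functions on $E$ be given. The $x$ with $E_x\neq\emptyset$ split into finitely many definable classes. Over each class, $E_x$ is a disjoint union of a fixed list of progressions*

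$$\{\alpha(x)+qi:\ i\in\mathbb Z,\ 0\le i\le\omega(x)\},$$

*where $q\ge1$ is constant, $\alpha$ and $\omega$ are rational affine functions, and $\omega\ge0$. On each progression, uniformly over the class, membership in the given sets is constant and each given function is affine or undefined.*

Applying this one coordinate at a time splits fibers in $\mathbb Z^b$ into *nests*. A nest has *counters*, each running from $0$ to an affine bound in $x$ and the preceding counters. Each bound is nonnegative whenever it is reached.

In program order, split the pairs $(\mathbf n,y)$ of each array into classes so that:

- over a class, the terms of $A[y]$ form a fixed list of nests;
- on each nest, every operand is absent, or has an affine subscript that stays in one class of its array.

An input array has one class and one nest without counters. Split the outputs into nests in the same way, with $x=\mathbf n$. This leaves finitely many regions of parameters, and we fix one.

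The *loop forest* unfolds this description. For each output nest, create one root for every nest of the class that contains it. For each node and each of its operands, create one child for every nest of that operand's class. Different nodes and different trees use different counters. The forest is finite and does not depend on $\mathbf n$ within the region.

An *instance* of a node $\nu$ is a valid assignment to the counters of the output nest and of the nests on the path to $\nu$, including $\nu$. An instance $z$ names an element $e_\nu(z)$. If that element is computed, $z$ also names one of its terms. The map $e_\nu$ is affine and does not involve $\nu$'s own counters. Only its constant part depends on $\mathbf n$.

### 3.2 Projecting Nests onto Boxes

Going down the forest, let $N_i\ge1$ be the least power of two that exceeds the bound of counter $i$ everywhere on the box $\prod_j[0,N_j)$ of preceding counters. Let $Z_\nu$ be the integer box $\prod_i[0,N_i)$ over all counters of an instance of $\nu$. It contains every instance of $\nu$.

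**Lemma 2.** *There are integer intervals $L_i\subseteq[0,N_i)$ with $|L_i|=\Omega(N_i)$ such that, for every $\nu$, all points of $\prod_i L_i\subseteq Z_\nu$ are instances.*

*Proof.* Add the counters one at a time. Let the next bound be $\omega=a_0+\sum_j a_jz_j$, and let $m$ be its maximum on $\prod_jL_j$. Since $\omega\ge0$ there, $\sum_j|a_j|(|L_j|-1)\le m$. Since $N_j=O(|L_j|)$, the maximum of $\omega$ on the full box is $O(m+1)$. Hence $N_i=O(m+1)$.

Shrink each preceding $L_j$ to the $\lceil|L_j|/2\rceil$ points where $a_jz_j$ is largest. On the new product, $\omega\ge m/2$. Take $L_i=\{0,\dots,\lfloor m/2\rfloor\}$. Each interval is shrunk only $O(1)$ times. ∎

## 4 I/O Bounds for a Single Kernel

### 4.1 Definitions

A *kernel* consists of a box $Z$ and a fixed list of *accesses*. An access consists of a box $R$ and fixed rational matrices $\phi,\psi$. A subcomputation $\mathcal H\subseteq Z$ touches the points $\phi\mathcal H+\psi R$ through this access. The box $R$ will hold the counters of reductions that are recomputed in full. All box sides are among the $N_i$. Clearing denominators, we assume that $\phi$ and $\psi$ are integral.

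For $u\ge0$, let $U_Z(u)$ be the span of the coordinates of $Z$ with $\log N_i>u$. Define $U_R(u)$ likewise. These spaces are constant on the $O(1)$ *bands* between consecutive numbers in $\{0\}\cup\{\log N_i\}_i$, and zero beyond them.

**Definition 2.** A *profile* is a step function whose values are rational subspaces $V(u)\subseteq U_Z(u)$. Its size and its footprint for an access are

$$\operatorname{size}(V)=\int_0^\infty\dim V(u)\,du,\qquad \operatorname{fp}(V)=\int_0^\infty\dim\big(\phi V(u)+\psi U_R(u)\big)\,du .$$

The *tile count* of the kernel $K$ is

$$\tau_K(X)=\min\big\{\,|Z|\,2^{-\operatorname{size}(V)}:\ \operatorname{fp}(V)\le\log X\text{ for every access}\,\big\}. \tag{2}$$

It is infinite if no profile qualifies.

Informally, $V(u)$ contains the directions in which a tile varies its $u$-th binary digit. Within a band, only the *type* of a subspace matters, meaning the list of its dimensions in these integrals. There are finitely many types. Thus the logarithm of (2) is a linear program whose variables are the lengths given to each type in each band.

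### 4.2 Bounding Access Sizes

We first show that carries between digits cost only a constant factor.

**Lemma 3.** *Let $0=s_0<\dots<s_\ell$ be integers and $b_j=s_j-s_{j-1}$. On vectors $\xi_j\in\mathbb Z^a$ with $\|\xi_j\|_\infty\le c2^{b_j}$, the map $(\xi_1,\dots,\xi_\ell)\mapsto\sum_j2^{s_{j-1}}\xi_j$ is at most $(2c+1)^{a\ell}$-to-one.*

*Proof.* The sum and $\xi_1,\dots,\xi_{j-1}$ determine $\xi_j$ modulo $2^{b_j}$. This leaves at most $2c+1$ choices per coordinate. ∎

The next lemma handles one band. We write $\mathsf H$ for Shannon entropy.

**Lemma 4.** *Let $U$ be a coordinate subspace, and let $z$ be a random integer point of $U$ with coordinates in $[0,2^b)$. Let $\zeta$ be any finitely supported random variable. There is a step function $V(u)\subseteq U$ on $[0,b)$ such that*

$$\int_0^b\dim V=\mathsf H(z\mid\zeta),\qquad \int_0^b\dim\phi V\le\mathsf H(\phi z\mid\zeta)\quad\text{for every linear map }\phi .$$

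*Proof.* For a subspace $W\subseteq U$, put

$$\gamma(W)=\mathsf H(z\mid z\bmod W,\zeta)=\mathsf H(z\mid\zeta)-\mathsf H(z\bmod W\mid\zeta).$$

This function is nondecreasing, takes finitely many values, and has $\gamma(0)=0$. A coset of $W$ is parametrized by $\dim W$ coordinates, so $\gamma(W)\le b\dim W$.

The pair $(z\bmod W,\,z\bmod W')$ determines $z\bmod(W\cap W')$, and either member determines $z\bmod(W+W')$. Submodularity of entropy therefore gives

$$\gamma(W+W')+\gamma(W\cap W')\ge\gamma(W)+\gamma(W').$$

Build a chain $0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_t=U$ by choosing each $V_i$ to maximize

$$\mu_i=\frac{\gamma(V_i)-\gamma(V_{i-1})}{\dim V_i-\dim V_{i-1}}.$$

Since $V_{i+1}$ was also a candidate at step $i$, we have $b\ge\mu_1\ge\dots\ge\mu_t\ge0$. Set $V(u)=V_i$, where $i$ is the number of slopes exceeding $u$. Then

$$\int_0^b\dim\phi V=\sum_i\mu_i(\dim\phi V_i-\dim\phi V_{i-1}). \tag{3}$$

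For the identity map, this sum is $\gamma(U)=\mathsf H(z\mid\zeta)$.

For general $\phi$, put $W_i=V_i\cap\ker\phi$. Supermodularity and the choice of $\mu_i$ give

$$\gamma(W_i)-\gamma(W_{i-1})\le\gamma(W_i+V_{i-1})-\gamma(V_{i-1})\le\mu_i(\dim W_i-\dim W_{i-1}).$$

Sum over $i$ and subtract from $\gamma(U)$. It follows that $\mathsf H(\phi z\mid\zeta)=\gamma(U)-\gamma(W_t)$ is at least (3). ∎

We now bound an arbitrary subcomputation. Each of its points may use a different dense part of $R$, which is essential in §5.

**Lemma 5.** *Fix $\delta>0$. Every nonempty $\mathcal H\subseteq Z$ has a profile $V$ of size $\log|\mathcal H|$ with the following property. For every access and all sets $R(z)\subseteq R$ with $|R(z)|\ge\delta|R|$,*

$$\operatorname{fp}(V)\le\log\big|\{\phi z+\psi w:\ z\in\mathcal H,\ w\in R(z)\}\big|+O_\delta(1).$$

*Proof.* Let the bands be $[s_{j-1},s_j)$, with lengths $b_j$. Choose $z$ uniformly from $\mathcal H$ and write $z=\sum_j2^{s_{j-1}}z_j$. Here $z_j\in U_Z(s_{j-1})$ has coordinates in $[0,2^{b_j})$. Apply Lemma 4 to $z_j$ with $\zeta=z_{<j}$, and use its step function on band $j$. The chain rule gives $\operatorname{size}(V)=\log|\mathcal H|$.

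Fix an access. Given $z$, choose $w$ uniformly from $R(z)$ and split it into digits $w_j$ in the same way. With $D=\log(1/\delta)$, we have $\mathsf H(w\mid z)\ge\log|R|-D$. In particular, the mutual information of $z$ and $w$ is at most $D$.

Put $\xi_j=\phi z_j+\psi w_j$. By Lemma 3 and the chain rule,

$$\mathsf H(\phi z+\psi w)\ge\sum_j\mathsf H(\xi_j\mid z_{<j},w_{<j})-O(1).$$

Let $W_j=\psi U_R(s_{j-1})$, and let $\pi_j$ be the quotient map by $W_j$. Since $\pi_j\xi_j=\pi_j\phi z_j$,

$$\mathsf H(\xi_j\mid z_{<j},w_{<j})\ge\mathsf H(\pi_j\phi z_j\mid z_{<j},w_{<j})+\mathsf H(\psi w_j\mid z,w_{<j}).$$

Dropping $w_{<j}$ from the first term changes it by at most $D$. By Lemma 4, that term is at least $\int_{s_{j-1}}^{s_j}\dim\pi_j\phi V-D$.

For the second term, select $\dim W_j$ coordinates of $w_j$ whose columns of $\psi$ form a basis of $W_j$. All remaining digits of $w$ have joint entropy at most $\log|R|-b_j\dim W_j$. Together with $\psi w_j$, they determine $w$. Hence the second term is at least $b_j\dim W_j-D$.

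Finally, $\dim(\phi V+W_j)=\dim\pi_j\phi V+\dim W_j$. Sum over the bands, and bound $\mathsf H(\phi z+\psi w)$ by the logarithm of its support size. ∎

### 4.3 Optimal Tiling

**Lemma 6.** *If $\tau_K(X)<\infty$, then $Z$ is covered by $O(\tau_K(X))$ translates of a set $\mathcal T$ with $|\phi\mathcal T+\psi R|=O(X)$ for every access.*

*Proof.* For each possible configuration of the spaces $U_Z,U_R$, fix one subspace of each type and an integer basis for it. These finitely many choices depend only on the program.

Take an optimal profile that uses these subspaces. Reorder it within each band so that it has $O(1)$ steps, and round the endpoints to integers. Its size and footprints change by $O(1)$.

Let the resulting steps, which refine the bands, be $[s_{j-1},s_j)$. Let step $j$ have length $b_j$, subspace $V_j$, and basis $(v_{j,l})_l$. Define

$$\mathcal P=\Big\{\sum_j2^{s_{j-1}}\sum_l n_{j,l}v_{j,l}:\ n_{j,l}\in\mathbb Z,\ 0\le n_{j,l}<2^{b_j}\Big\},\qquad\mathcal T=\mathcal P-\mathcal P .$$

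By Lemma 3, $|\mathcal P|=\Omega(2^{\operatorname{size}(V)})$. Only steps below $\log N_i$ affect coordinate $i$, so $|Z+\mathcal P|=O(|Z|)$.

Choose a maximal family of disjoint translates $z+\mathcal P$ with $z\in Z$. It has $O(|Z|/|\mathcal P|)=O(\tau_K(X))$ members. By maximality, the corresponding sets $z+\mathcal T$ cover $Z$.

Every point of $\phi\mathcal T+\psi R$ has the form $\sum_j2^{s_{j-1}}\xi_j$, where $\xi_j$ is an integer vector of norm $O(2^{b_j})$ in $\phi V_j+\psi U_R(s_{j-1})$. A subspace of dimension $t$ contains $O(2^{b_jt})$ such vectors. The number of points is therefore $O(2^{\operatorname{fp}(V)})=O(X)$. ∎

## 5 Multi-Statement Programs

### 5.1 Plans

**Definition 3.** A *plan* is a set $M$ of nodes of the loop forest that contains all roots and input nodes. Nodes in $M$ are *stored*, and the others are *recomputed*. Each stored non-input node $\nu$ has a kernel $K(M,\nu)$ with box $Z_\nu$ and these accesses:

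- The *write* is the linear part of $e_\nu$, with $R$ a single point.
- There is one *read* for each stored descendant $\lambda$ with no stored node strictly between $\nu$ and $\lambda$. Its box $R$ consists of the counters of the nodes strictly between them, and $\phi z+\psi w$ is the linear part of $e_\lambda(z,w)$.

Define

$$\tau(X)=\min_M\ \max_\nu\ \tau_{K(M,\nu)}(X). \tag{4}$$

This function is nonincreasing and at least $1$. It is finite for $X\ge1$, as the plan that stores every node shows.

**Theorem 1.** *Every feed-forward affine program has a constant $C$ such that, for all parameters and all $X\ge1$:*

*(a) If some run has an $(h,X)$-partition, then $\tau(CX)\le Ch$.*

*(b) Some run uses at most $CX$ red pebbles and at most $CX\tau(X)$ I/Os.*

By Lemma 1, the theorem implies (1) after enlarging $C$.

### 5.2 The Lower Bound

Fix a run and an $(h,X)$-partition. Following merges backward from a complete element identifies exactly one evaluation move for each of its terms. Start at the final outputs and repeat this for the operands of each move found. This assigns a move, and hence a color, to every instance of every non-input node.

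Call an instance of a non-root node *remote* if the node is an input, or if the instance's color differs from that of its parent instance. Following the chain of merges from an instance to its parent, or to the output, gives two facts.

- **Import.** If an instance is remote, its parent's color imports a value of the element it names.
- **Export.** If an instance of a non-input node is remote or belongs to a root, its own color exports a value of the element it names.

A run may mix remote and non-remote instances arbitrarily. The next lemma finds a dense part of the run that follows one plan. Let $R_\mu$ be the box of the counters belonging to $\mu$ itself.

**Lemma 7.** *There are a constant $\delta>0$ depending only on the program, a plan $M$, and sets $G_\nu$ of instances such that:*

1. *$|G_\nu|\ge\delta|Z_\nu|$ for every root $\nu$.*
2. *If $\mu$ is a child of $\nu$, every $z\in G_\nu$ has at least $\delta|R_\mu|$ extensions in $G_\mu$.*
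3. *For a non-root $\mu$, all instances in $G_\mu$ are remote if $\mu\in M$, and none is remote otherwise.*

*Proof.* Consider only the instances supplied by Lemma 2. From the leaves upward, give each instance $z$ of $\nu$ a *label*, which is a subset of the subtree of $\nu$. Include $\nu$ itself if $z$ is remote or $\nu$ is a root. For each child $\mu$, also include a most frequent label among the extensions of $z$ to $\mu$. There are $O(1)$ possible labels, so $\Omega(|R_\mu|)$ extensions carry the chosen one.

At each root $\nu$, let $G_\nu$ be the instances with a most frequent label. Let $M$ be the union of these root labels. Going down, let $G_\mu$ consist of the extensions of instances in the parent's set that carry the label chosen for $\mu$. By induction, every instance in $G_\mu$ has as its label the restriction of $M$ to the subtree of $\mu$. All three properties follow. ∎

*Proof of Theorem 1(a).* Take this plan and any stored non-input node $\nu$. Properties 1 and 2 give $|G_\nu|=\Omega(|Z_\nu|)$. Hence some color $g$ contains a set $\mathcal H\subseteq G_\nu$ with $|\mathcal H|=\Omega(|Z_\nu|/h)$. The export fact gives $|e_\nu(\mathcal H)|\le X$.

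Consider a read $\lambda$ with box $R$. For $z\in\mathcal H$, let $R(z)$ be the set of $w$ for which $(z,w)$ extends $z$ through the sets $G_\mu$ down to the parent of $\lambda$. Property 2 gives $|R(z)|=\Omega(|R|)$.

The nodes strictly between $\nu$ and $\lambda$ are recomputed, so all these instances have color $g$. Each has a remote extension in $G_\lambda$. By the import fact,

$$\big|\{e_\lambda(z,w):\ z\in\mathcal H,\ w\in R(z)\}\big|\le X .$$

Lemma 5 now gives a profile of size $\log|\mathcal H|$ whose footprints are all at most $\log X+O(1)$. Thus $\tau_{K(M,\nu)}(CX)\le|Z_\nu|/|\mathcal H|=O(h)$. This holds for every kernel of $M$. ∎

### 5.3 A Matching Schedule

*Proof of Theorem 1(b).* Take a plan attaining (4), and process its stored non-input nodes from the leaves upward. For each element named by an instance of $\nu$, we store the partial sum of the terms in $\nu$'s nest. This set of terms depends only on $\nu$, the element, and $\mathbf n$.

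Cover $Z_\nu$ as in Lemma 6. Assign each required term to exactly one tile containing an instance that names it. For each tile:

1. Load the $O(X)$ inputs and stored partial sums needed by its reads.
2. For each of its $O(X)$ written elements, load the running sum if there is one, merge in the assigned terms, and store the result.

To evaluate a term, obtain each operand by merging the partial sums of the corresponding children. The value of a stored child is already red. For a recomputed child, run through its nest with one accumulator, evaluating its terms recursively. The forest is fixed, so this takes $O(1)$ additional red pebbles and no I/O.

Each kernel costs $O(X\tau(X))$, and there are $O(1)$ kernels. Finally, merge the partial sums of the roots into complete outputs. These sums were all written by the tiles, so the same bound covers this step. ∎

### 5.4 Computing and Using the Bound

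**Corollary 1.** *The formula (4) can be constructed from the program text. The function $\log\tau$ is piecewise linear in $\log X$ and the $\log N_i$, with rational coefficients. For $S\ge C$,*

$$Q(S)+S=\Theta(S\,\tau(S)),$$

*unless $S$ is within a factor $C$ of one of $O(1)$ explicit thresholds.*

*Proof.* Only the list of types in (2) needs an effectiveness argument. The types of subspaces over $\overline{\mathbb Q}$ can be listed by quantifier elimination for algebraically closed fields. They give the same optimum as rational subspaces. Indeed, the dual linear program depends on the types only through the maxima, in each band, of

$$\dim V-\sum_a\beta_a\dim(\phi_aV+\psi_aU_{R_a}),\qquad \beta_a\ge0,$$

where $a$ ranges over the accesses. This function of $V$ is supermodular, so it has a unique largest maximizer. That maximizer is Galois-invariant and hence defined over $\mathbb Q$. To obtain bases for Lemma 6, enumerate rational subspaces until convex combinations of their types dominate all listed types.

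For each ordering of the $N_i$, the linear programs have fixed matrices and right-hand sides linear in the logarithms. This gives piecewise linearity.

A kernel is feasible exactly when $X$ is at least the threshold $\max_a2^{\operatorname{fp}_a(0)}$. Above it, $\log\tau_K$ is Lipschitz in $\log X$. If no kernel of any plan has a threshold in $[S/C,CS]$, then $\tau(S/C)=O(\tau(CS))$, and (1) gives the claim. ∎

**Corollary 2.** *Suppose that $P$ processors with unlimited local memory communicate through a shared store, which holds the inputs and receives the outputs. The optimal maximum number of words transferred by a processor is*

$$\Theta\big(\min\{X\ge1:\ \tau(X)\le CP\}\big).$$

*Proof.* For the lower bound, color moves by processor and apply Theorem 1(a). For the upper bound, give each processor $O(1)$ tiles of each kernel, and let each tile start its own partial sums. Distribute the resulting $O(PX)$ merges evenly. Each merge transfers $O(1)$ words. ∎

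## 6 Scaling to Large Programs

The loop forest can be exponentially larger than the program, and the constant in Theorem 1 grows with it. For einsum programs, we avoid the forest altogether.

In an *einsum program*, every statement has at most $d$ loops with fixed extents. Every array reference is subscripted by distinct loop variables whose extents match its axes. The outputs are whole arrays. The functions and reduction operators remain arbitrary, so softmax and normalization are allowed.

Let $k$ be the number of array references, let $N$ be the largest extent, and put $k_1=k(d+1)^d$. In this section $N_i$ denotes the extent of loop $i$, and $O_d$ hides dependence on $d$ only.

### 6.1 A Dynamic Program

A *view* from statement $A$ is an earlier array $B$ with a label on each axis. A label is either $*$ or a loop variable of $A$ with the same extent, and no variable is used twice. The operands of $A$ are views. There are at most $k_1$ views from $A$.

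If $B$ is computed, its view has one *child* for each operand of $B$. An axis subscripted by an output variable of $B$ inherits the corresponding label. An axis subscripted by a reduction variable gets $*$.

A *shape* $b$ assigns a power of two $b_i\le N_i$ to each loop of $A$. The *volume* of a view is the product, over its axes, of $b_i$ for label $i$ and the full extent for label $*$.

Given $X$ and $t$, declare all inputs *cheap*, and proceed in program order.

- A view of $B$ is *available* for shape $b$ if $B$ is cheap and the volume is at most $X$. It is also available if $B$ is computed and all children of the view are available.
- $A$ is *cheap* if some shape has $\prod_iN_i/b_i\le t$, has an output block of size at most $X$, and makes all operands available.

Let $t(X)$ be the least power of two for which all outputs are cheap. The all-ones shape shows that $t(X)\le2N^d$. Trying all values of $t$, statements, shapes, and views takes $O_d(k^2(1+\log N)^{d+1})$ arithmetic operations.

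### 6.2 Matching Bounds

**Theorem 2.** *There is $c_d$, depending only on $d$, such that for every einsum program and all $X,S\ge1$,*

$$Q(c_dkX)\le c_dk^2X\,t(X),\qquad Q(S)\ge S\left(\frac{t(c_dk^2S)}{c_dk^{3d+1}}-1\right).$$

*Proof.* For the upper bound, store the cheap arrays in program order. Each needs at most $2^dt(X)$ tiles. For a tile, load the blocks of all views of cheap arrays with volume at most $X$. These contain at most $k_1X$ values. Recompute the other available views depth-first with $O(k)$ extra pebbles, and accumulate the outputs as in §5.3.

For the lower bound, fix an $(h,X)$-partition and put

$$\eta=\frac1{2k},\qquad\theta=\frac{\eta}{k_1},\qquad\varepsilon=\frac{\theta^d}{2k_1},\qquad\Lambda=k_1+d+2 .$$

Run the dynamic program with memory $X'=\Lambda X/\eta$ and with $t$ the least power of two that is at least $(2\Lambda)^dh/\varepsilon$. Then $X'=O_d(k^2X)$ and $t=O_d(k^{3d+1}h)$. By Lemma 1, it suffices to show that all outputs are cheap.

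**Seeds.** Say that a color *exports a term* if it evaluates the term and includes it, through its own merges, in a result that it exports. Every term of an output array is exported by some color.

We select terms called *seeds*, one array at a time in program order. A *slice* of a computed array $B$ fixes a subset $F$ of its loop variables. It is *heavy* if at least a fraction $\theta^{d-|F|}$ of its terms are seeds. A term $w$ of any statement *meets* the slice if some extent-preserving injection of $F$ into that statement's variables reads the fixed values from $w$. For a given statement, there are at most $k_1$ choices of $B$, $F$, and injection.

Cheap arrays have no seeds. In any other array, the seeds are the exported terms that meet no heavy slice of an earlier array. A seed is itself a heavy slice. Therefore:

> (∗) Every exported term of a non-cheap array meets a heavy slice of that array or an earlier one.

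We claim that seeds have density at most $\varepsilon$ in every array. Given the claim, Markov's inequality shows that a random term of any statement meets a heavy slice with probability at most $k_1\varepsilon/\theta^d=1/2$. By (∗), all outputs must then be cheap.

**Choosing a shape.** Suppose that the claim fails for $A$. Then $A$ is not cheap, and some color $g$ exports a set $\mathcal H$ of its seeds with $|\mathcal H|>\varepsilon\prod_iN_i/h$.

Under the uniform distribution on $\mathcal H$, let $p_i(w)$ be the conditional probability of the coordinate $w_i$ given $w_1,\dots,w_{i-1}$. Thus $\prod_ip_i(w)=1/|\mathcal H|$. For a set $E$ of variables and a set $G$ of tuples on $E$,

$$\Pr\Big[w_E\in G\ \text{ and }\ \prod_{i\in E}p_i(w)^{-1}>\Lambda|G|\Big]\le\frac1\Lambda. \tag{5}$$

Indeed, for each fixed $w_E$, the products $\prod_{i\notin E}p_i(w)$ sum to at most one, as one sees by summing out the coordinates from last to first.

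For a view $\sigma$ of an array $B$, let $v_\sigma$ be the product of its starred extents. A term $w$ selects a *slab* of $v_\sigma$ elements of $B$ by fixing the other axes. Call the slab *loaded* if $g$ imports values of at least $\eta v_\sigma$ of its elements. Distinct slabs of a view are disjoint, so at most $X/(\eta v_\sigma)$ of them are loaded.

Apply (5) to the full range of each variable, to the at most $X$ elements of $A$ named by $\mathcal H$, and to the loaded slabs of each view. There are fewer than $\Lambda$ events, so some $w\in\mathcal H$ avoids them all.

Let $b_i$ be the largest power of two not exceeding $\min(N_i,1/p_i(w))$. Then:

- $b_i\ge1/(2\Lambda p_i(w))$, so $\prod_iN_i/b_i\le t$.
- The output block has size at most $\Lambda X\le X'$.
- Every view whose slab at $w$ is loaded has volume at most $X'$.

**Following an unavailable operand.** Since $A$ is not cheap, some operand is unavailable for this shape. An unavailable view of a computed array has an unavailable child. We obtain a chain of at most $k$ unavailable views that ends at an input.

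Start at $w$ and descend this chain, choosing all further reduction indices independently and uniformly. At each array we obtain a uniform element of the corresponding slab and, unless the array is an input, a term of that element.

If the array is cheap, the view has volume greater than $X'$, so its slab is not loaded. The probability that $g$ imports a value of the chosen element is less than $\eta$.

If the array is not cheap, the chosen term is exported with probability at most $\eta$. To see this, use (∗) and fix one of the at most $k_1$ ways to meet a slice of an array earlier than $A$. Let $F$ be its set of fixed variables. Let $F_0\subseteq F$ contain those whose values are copied from $w$. The others receive independent uniform values.

The slice that fixes only $F_0$ is met by the seed $w$, so it is not heavy. If $F_0=F$, the probability of meeting a heavy slice in this way is zero. Otherwise, Markov's inequality bounds it by $\theta^{d-|F_0|}/\theta^{d-|F|}\le\theta$. The total is at most $k_1\theta=\eta$.

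Since $k\eta<1$, some descent avoids all these events. Trace it in the run, starting from an evaluation of $w$ by color $g$. A change of color at the next term would mean both that $g$ imports a value of its element and that the term is exported. One of these two events is excluded at every step, so the color remains $g$. At the end, $g$ imports the chosen input element, which is also excluded. This contradiction proves the claim. ∎

## 7 Evaluation

We evaluate (4) on three programs. By Lemmas 5 and 6, a tile count is $|Z|$ divided by the size of the largest subcomputation with footprints at most $X$, up to constant factors in $X$ and in the count. Each program below has two plans.

**Fused convolutions.** For Example 1 with $n,m\ge S\ge C\rho$,

$$Q(S)=\Theta\left(nm\cdot\min\left\{\frac{d^2\rho}{S},\ d\sqrt{\frac{\rho}{S}}\right\}\right).$$

If `T` is recomputed, each value of $a$ in a tile requires $d\rho$ elements of `F`. Each value of $x$ requires its own $d$ elements `In[c,x+rho-1]`. A tile therefore contains at most $X^2/d$ of the $nmd\rho$ terms. When $d^2\rho\le X$, this is attained by taking all $o$ and $r$, about $X/(d\rho)$ values of $a$, and about $X/d$ consecutive values of $x$.

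If `T` is stored, fix $o,r,s$ in its kernel. The projections of a tile onto $(a,x)$, $(c,x)$, and $(a,c)$ have sizes at most $X$, $X$, and $X_s$, where $\sum_sX_s\le X$. The Loomis–Whitney and Cauchy–Schwarz inequalities bound the tile by $d\rho^{3/2}X^{3/2}$, out of $nmd^2\rho^2$ instances. When $d^2\rho\ge X$, this is attained with about $\sqrt{X/\rho}$ values of each of $a$ and $c$, about $\sqrt{X\rho}$ consecutive values of $x$, and all $o,r,s$. The second layer is tiled in the same way.

The additive $S$ in (1) is absorbed because there are at least $n\ge S$ outputs. Setting $\rho=1$ and $m=n$ recovers the attention bound of Saha and Ye [6] for standard multiplication.

**Higher-order attention.** Fix $q\ge2$, and let $i_1,\dots,i_q<n$ and $c,o<d$. Consider

$$T[i_1,\dots,i_q]=\bigoplus_cf(K_1[i_1,c],\dots,K_q[i_q,c]),$$

$$O[i_1,o]=\bigoplus_{i_2,\dots,i_q}g(T[i_1,\dots,i_q],V_2[i_2,o],\dots,V_q[i_q,o]).$$

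For $n\ge S\ge C$,

$$Q(S)=\Theta\left(n^q\min\left\{\frac{d^q}{S^{q-1}},\ \frac{d}{S^{1-1/q}}\right\}\right).$$

Recomputing $T$ limits a tile to $X/d$ values of each $i_j$. This gives the first term, and is attainable when $d\le X$.

If $T$ is stored, fix $o$ and $c$. The tile then has at most $\min(X,\prod_jX_{j,c})\le X^{1-1/q}\prod_jX_{j,c}^{1/q}$ points, where $\sum_cX_{j,c}\le X$. Hölder's inequality bounds the sum over $c$ by $X^{2-1/q}$, which gives the second term. When $d\ge X^{1-1/q}$, both statements attain it with $X^{1/q}$ values of each $i_j$ and $X^{1-1/q}$ values of their channel index.

**Thresholds are real.** Let $T[i,j]=\bigoplus_{l<m}f(a[i],b[j],c[l])$, and let the only output be $\bigoplus_{i,j<n}g(T[i,j])$, with $n\ge m$. Recomputing $T$ is feasible only when $X\ge m$, and storing it needs $\Omega(n^2/X)$ tiles. For a suitable constant $C'$, we get $Q(C'm)=O(n^2/m)$ but $Q(m/C')=\Omega(n^2)$. A constant change in memory can therefore change the cost by a polynomial factor. This is why (1) has a constant in the memory size as well as in the cost.

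## 8 Related Work

Hong and Kung [1] introduced the pebble game and the partition method. Christ et al. [2] obtained lower bounds for single affine loop nests from discrete Brascamp–Lieb inequalities, and proved that the optimal exponent is computable. Demmel and Rusciano [3] attained it for long loops using flags of subgroups. Lemma 6 adapts their idea and uses Ruzsa's covering argument. Dinh and Demmel [4] allowed arbitrary loop bounds for projective subscripts, and Demmel and Dinh [9] treated one convolution layer. Section 4 handles arbitrary affine subscripts and arbitrary bounds together.

Entropy formulations of Brascamp–Lieb inequalities appear in Carlen and Cordero-Erausquin [10]. The chain in Lemma 4 is the Harder–Narasimhan construction applied to entropy. The regularized inequalities of Maldague [11] and Zorin-Kranich [12] are close relatives of the one-band case of Lemma 5.

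IOLB [13] derives lower bounds for affine programs without recomputation. SOAP analysis [7] includes recomputation and models reuse between statements. Both address recurrences and give explicit constants, which our results do not. Neither proves a matching upper bound for all programs in its class.

The closest tight result for several statements is that of Saha and Ye [6]. They observe that a summation tree which no dominator or minimum vertex meets forces all its inputs into the dominator set. Section 5.2 extends this reasoning to arbitrary compositions and partially stored arrays. They also prove bounds for attention algorithms with nonstandard matrix multiplication, which lie outside our model. Later work treats further individual attention kernels [14].

Choosing between storage and recomputation is central to Halide [15] and to fusion mappers [16], which search a prescribed family of schedules. Theorems 1 and 2 compare fused, tiled schedules with all pebblings.

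## 9 Conclusions

For every feed-forward affine program, the I/O complexity is determined up to constant factors in cost and memory by finitely many plans and linear programs. Irregular storage, irregular subcomputations, and interleaving of statements give no further asymptotic gain. For einsum programs of bounded loop depth, a polynomial-time algorithm finds a schedule and certifies it up to factors polynomial in the program length. Sharp leading constants, limits on recomputation work, and general recurrences remain outside this analysis.
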